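\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{{\overline{\mathfrak{p}}}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bz}{\mathbf{z}_\infty}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Sp}{\check{S}_p}
\newcommand{\Su}{\check{\mathfrak{S}}_p}
\newcommand{\Lp}{\mathscr{L}_{\mathfrak{p}}}
\newcommand{\ch}{\operatorname{char}_\Lambda}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sel}{\operatorname{Sel}}
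\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\rH}{{\rm H}}

\begin{document}

\title[The Heegner point main conjecture at split multiplicative primes]{Exceptional characters and the Heegner point main conjecture at split multiplicative primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\bQ$ be an elliptic curve with split multiplicative reduction at $p>3$, and let $K$ be an imaginary quadratic field satisfying the Heegner hypothesis, with $p$ split and $E(K)[p]=0$. We show that the anticyclotomic Heegner class vanishes at every character trivial on the decomposition group at $p$, and that the number of these characters is unbounded as $K$ varies. We determine the form of the Heegner point main conjecture for both the classical Selmer group and Greenberg's Selmer group, and prove both formulas under the hypotheses of Castella's anticyclotomic main conjecture.

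We disprove Castella's conjecture for Greenberg's Selmer group: it fails whenever $E/K$ has analytic rank one. We also correct his formula for the classical Selmer group when the primes above $p$ split in the first anticyclotomic layer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}\label{subsec:main}

Let $E/\bQ$ be an elliptic curve of conductor $N$ with split multiplicative reduction at a prime $p>3$. Throughout, $K$ is an imaginary quadratic field of odd discriminant $<-4$ such that $p=\pp\pb$ splits, $E(K)[p]=0$, and
\begin{equation}\label{eq:Heeg}
\textrm{$\cO_K$ has an ideal with quotient isomorphic to $\bZ/N\bZ$.}\tag{Heeg}
\end{equation}
Write $K_\infty=\bigcup_nK_n$ for the anticyclotomic $\bZ_p$-extension, where $[K_n:K]=p^n$. Fix a topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$, and put $\Lambda=\bZ_p[\![\Gamma]\!]$.

Two Selmer groups are attached to $E[p^\infty]$ over $K_\infty$. Tate's uniformization gives a quotient $E[p^\infty]\to\bQ_p/\bZ_p$ at each prime above $p$. Classes in the classical Selmer group become locally trivial in this quotient, while classes in Greenberg's Selmer group need only become unramified. In both cases the classes are locally trivial away from $p$. Let $X$ and $\fX$ be the respective Pontryagin duals. The corresponding compact modules are
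\[
\Sp=\varprojlim_n\Sel(K_n,T_pE)
\]
and its submodule $\Su$ of classes which, in every layer and at every prime above $p$, lie on the identity component of the N\'eron model.

Heegner points of $p$-power conductor define a class $\bz\in\Sp$, which has an exceptional zero at the trivial character. Castella \cite[Conj.~3.3]{Cas24} proposed that Perrin-Riou's main conjecture \cite{PR} should extend to this setting as
\begin{equation}\label{eq:conj}
\ch(\fX_\tors)\overset{?}{=}\ch\bigl(\Sp/\Lambda\bz\bigr)^2.
\end{equation}
Theorem~1.3 of the same paper gives a formula for $X$ in terms of $(\gamma-1)^{-1}\bz$.

Let $p^\delta$ be the number of primes of $K_\infty$ above $\pp$, and put
\[
\omega=\gamma^{p^\delta}-1.
\]
We call the characters of $\Gal(K_\delta/K)$ \emph{exceptional}. They are the zeros of $\omega$, and also the unramified characters of $\Gamma$ at which the Euler factor $1-\chi(\pp)$ vanishes. Our main result is the following.

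\begin{thm}\label{thm:main}
There is a unique $\bz^\flat\in\Sp$ with $\bz=\omega\bz^\flat$, and $\bz$ belongs to $\Su$. Suppose in addition that:
\begin{itemize}
\item[(i)] the $G_\bQ$-module $E[p]$ is irreducible;
\item[(ii)] either $2$ splits in $K$ or $2\Vert N$;
\item[(iii)] the reduction of $E$ is nonsplit multiplicative at every prime $q\Vert N$ that does not split in $K$, and $E[p]$ is ramified at one such prime at least;
\item[(iv)] $E(\bQ_p)[p]=0$.
\end{itemize}
Define $\bz$ by a modular parametrization with Manin constant prime to $p$. Then $X$, $\fX$, $\Sp$ and $\Su$ have $\Lambda$-rank one, and
\begin{align}
\ch(X_\tors)&=\ch\bigl(\Sp/\Lambda\bz^\flat\bigr)^2,\label{eq:X}\\
\ch(\fX_\tors)&=\ch\bigl(\Sp/\Lambda\bz\bigr)\cdot\ch\bigl(\Su/\Lambda\bz\bigr).\label{eq:fX}
\end{align}
\end{thm}

The two factors in \eqref{eq:fX} need not be equal. The next theorem uses neither (i)--(iv) nor any main conjecture.

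\begin{thm}\label{thm:false}
Let $\chi$ be an exceptional character with $\ord_{s=1}L(E/K,\chi,s)=1$. Then $\fX$ has rank one, and $\ch(\fX_\tors)$ vanishes at $\chi$ to order exactly one. In particular, if $\ord_{s=1}L(E/K,s)=1$, then $\ch(\fX_\tors)$ is not a square and \eqref{eq:conj} is false.
\end{thm}

Since $K_\delta/K$ is unramified, $p^\delta$ divides the class number of $K$. There is nevertheless no bound on $\delta$.

\begin{thm}\label{thm:delta}
Let $q\neq p$ be an odd prime and let $k\geq1$. There are infinitely many imaginary quadratic fields in which $q$ ramifies, all other primes dividing $2N$ split, and $\delta\geq k$.
\end{thm}

\begin{rem}
For $\delta=0$, formula \eqref{eq:X} is \cite[Thm.~1.3]{Cas24}. For $\delta>0$ the two formulas differ by the square of $\omega/(\gamma-1)$, so that theorem needs to be corrected; the discrepancy is located in \S\ref{subsec:ERL}. By Theorem~\ref{thm:delta}, this affects infinitely many $K$ for every $E$ that satisfies (i) and (iv) and has an odd prime $q$ as in (iii). The $p$-converse theorem of \cite{Cas24} is not affected, because the extra factor is nonzero at the trivial character.
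\end{rem}

The difference between $\Sp$ and $\Su$ can be seen on rational points. Let $\Phi_n$ be the $p$-part of the sum of the component groups of $E/K_n$ at the primes above $\pp$. Its order is $p^{np^\delta+O(1)}$, and the components of $\bz$ have trivial image in it.

\begin{cor}\label{cor:points}
Assume {\rm (i)--(iv)}, and suppose that $\ord_{s=1}L(E/K,\chi,s)=1$ for every exceptional $\chi$. Then $\bz^\flat$ lies in $\varprojlim_nE(K_n)\otimes\bZ_p$, and the cokernel of $E(K_n)\otimes\bZ_p\to\Phi_n$ has order bounded independently of $n$.
\end{cor}

Theorem~\ref{thm:main} rests on two results of Castella, recalled in Theorems~\ref{thm:ERL} and~\ref{thm:BDP}: an explicit reciprocity law, and the main conjecture for the $p$-adic $L$-function of Bertolini--Darmon--Prasanna. What we add is the passage from these to $X$ and $\fX$. The local conditions defining $X$ and $\fX$ differ by one copy of $\Lambda/\omega$ at each of $\pp$ and $\pb$, which suggests that the two characteristic ideals differ by $\omega^2$. However, the Selmer groups have positive rank, and global duality cancels one of the two copies at every exceptional character where a generator of $\Sp$ is locally nontrivial.

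\subsection{Relation to previous works}

The regularized Heegner points and their norm relations are due to Bertolini--Darmon \cite{BD96}. Exceptional zero formulas for them were obtained by Molina \cite{Mol} and Disegni \cite{Dis}; see also \cite{Cas18a}. The idea of stating the main conjecture for a derived class is Castella's \cite{Cas24}. At good ordinary primes, the comparison of the two anticyclotomic main conjectures is carried out in \cite[App.~A]{Cas17} and \cite{BCK}, and Proposition~\ref{prop:BDP} is its counterpart here. The recent papers \cite{CS} and \cite{LN} treat equivariant refinements and potentially ordinary primes.

When $p$ is inert in $K$, Heegner points themselves meet the nonidentity components \cite{BD97}; Corollary~\ref{cor:points} is an analogue for split $p$. The proof of Theorem~\ref{thm:delta} adapts Yamamoto's method \cite{Yam} of imposing two norm equations on a quadratic field.

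The motivation in \cite{Cas24} was the $p$-converse to the theorem of Gross--Zagier and Kolyvagin. That converse has since been announced for all elliptic curves over $\bQ$ and all primes \cite{OA}; see also \cite{BT}. We do not use that work, and our results fall short of going beyond it. They give no new case of the Birch--Swinnerton-Dyer conjecture, and they do not remove (i)--(iv). In analytic rank greater than one we obtain a criterion for \eqref{eq:conj}, stated in \S\ref{sec:proofs}, but do not decide it.

\section{Exceptional zeros for Heegner points}

\subsection{Setting}\label{subsec:setting}

Put $T=T_pE$, $V=T\otimes\bQ_p$ and $A=E[p^\infty]$, and let $q_E\in p\bZ_p$ be the Tate period. Let $\iota$ be the involution of $\Lambda$ with $\gamma^\iota=\gamma^{-1}$. The group $\Gamma$ acts on Pontryagin duals by $(\gamma f)(x)=f(\gamma^{-1}x)$. Complex conjugation acts $\iota$-semilinearly on the global modules below, and interchanges $\pp$ and $\pb$.

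We view $K$ inside $K_\pp=\bQ_p$, and take $\log_p(p)=0$. Let $h$ be the class number of $K$. For a fractional ideal $\mathfrak a$ with $\mathfrak a^h=(\alpha)$, put
\[
\ell(\mathfrak a)=h^{-1}\log_p(\alpha/\overline\alpha).
\]
This is a homomorphism which vanishes on ideals fixed by conjugation. The formula
\[
\lambda(x)=\ell\bigl((x)\bigr)-\log_p(x_\pp)+\log_p(x_\pb)
\]
defines a continuous character $\mathbf A_K^\times/K^\times\to\bQ_p$, which is nonzero and changes sign under conjugation. By class field theory it identifies $\Gamma$ with a lattice $G\subset\bQ_p$. The decomposition group at $\pp$, which is also the decomposition group at $\pb$, corresponds to
\begin{equation}\label{eq:dec}
p^\delta G=p\bZ_p+\ell(\pp)\bZ_p.
\end{equation}

\begin{lem}\label{lem:trans}
For $v\in\{\pp,\pb\}$, the restriction $\lambda_v$ of $\lambda$ to $K_v^\times=\bQ_p^\times$ satisfies $\lambda_v(q_E)\neq0$.
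\end{lem}

\begin{proof}
We have $\lambda_\pp(q_E)=-\lambda_\pb(q_E)=\ord_p(q_E)\ell(\pp)-\log_p(q_E)$. If this vanished, $q_E^h$ would have the same logarithm as an element of $K^\times$. The kernel of $\log_p$ on $\bQ_p^\times$ is $p^{\bZ}\times\mu_{p-1}$, so $q_E$ would be algebraic. But the Tate period of a curve with algebraic $j$-invariant is transcendental \cite{BDGP}.
\end{proof}

\subsection{Norm-compatible local points}

We use the following result of Jannsen \cite[Thm.~1]{Jan}. Consider a $\bZ_p$-extension $F_\infty=\bigcup F_n$ of a local field, or of a number field with ramification restricted to a finite set. Let $\Lambda'$ be its Iwasawa algebra and $M$ a Galois lattice. Let $Z^i$ be the Pontryagin dual of $\rH^i(F_\infty,M\otimes\bQ_p/\bZ_p)$. Then there is an exact sequence
\begin{equation}\label{eq:Jan}
0\to\Ext^1(Z^0,\Lambda')\to\Bigl(\varprojlim_n\rH^1(F_n,M)\Bigr)^\iota\to\Hom(Z^1,\Lambda')\to\Ext^2(Z^0,\Lambda').
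\end{equation}
The middle map sends $x=(x_n)$ to the functional
\[
y\mapsto[y,x]=\lim_n\sum_{\sigma\in\Gal(F_n/F_0)}y(\sigma x_n)\,\sigma.
\]
Here $y(x_n)\in\bZ_p$ is the endomorphism $t\mapsto y(x_n\otimes t)$ of $\bQ_p/\bZ_p$. This pairing is linear in $y$ and $\iota$-semilinear in $x$.

For a prime $v$ of $K$, put $\bH_v=\varprojlim_n\bigoplus_{w\mid v}\rH^1(K_{n,w},T)$. If $v\nmid p$, this is a torsion $\Lambda$-module. If $v\mid p$, it has rank two, and local Tate duality turns $[\ ,\ ]$ into a pairing
\[
\langle\ ,\ \rangle_v:\bH_v\times\bH_v\to\Lambda.
\]
For $w\mid p$, the field $K_{\infty,w}$ does not contain $\mu_p$. Hence $\rH^0(K_{\infty,w},A)$ embeds in the trivial Galois module $\bQ_p/\bZ_p$, and so equals the finite group $\rH^0(\bQ_p,A)$. By \eqref{eq:Jan}, for $v\mid p$ the module $\bH_v$ is torsion-free and $\langle\ ,\ \rangle_v$ is perfect at every height one prime.

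For $v\mid p$, put
\[
W_v=\varprojlim_n\bigoplus_{w\mid v}K_{n,w}^\times\hat\otimes\bZ_p,
\]
and let $U_v\subset W_v$ be the submodule of norm-compatible units.

\begin{prop}\label{prop:local}
Let $v\in\{\pp,\pb\}$.
\begin{itemize}
\item[(a)] $W_v$ is free of rank one over $\Lambda$, and $U_v=\omega W_v$.
\item[(b)] Tate's uniformization identifies $W_v$ with $\varprojlim_n\bigoplus_{w\mid v}E(K_{n,w})\hat\otimes\bZ_p\subset\bH_v$. Under this identification, $U_v$ consists of the sequences lying on the identity components.
\item[(c)] The map $W_v/\omega W_v\to\bigoplus_{w\mid v}E(K_{\delta,w})\hat\otimes\bZ_p$ is injective with finite cokernel.
\item[(d)] $\bH_v/W_v$ is torsion-free, and $W_v$ is its own annihilator under $\langle\ ,\ \rangle_v$.
\end{itemize}
\end{prop}

\begin{proof}
All these modules are induced from the decomposition group, whose Iwasawa algebra is $\bZ_p[\![\omega]\!]$. We may therefore work at a single prime of $K_\infty$. Write $\bigcup L_n$ for the resulting $\bZ_p$-extension of $L_0=\bQ_p$, and drop the subscript $v$ from the modules.

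(a) By Kummer theory and the long exact sequence for multiplication by $\omega$, the module $W/\omega W$ embeds in $\bQ_p^\times\hat\otimes\bZ_p\simeq\bZ_p^2$. Its image is the group of universal norms, namely $\ker(\lambda_v)\simeq\bZ_p$. Thus $W$ is cyclic by Nakayama's lemma. It has rank one by the local Euler characteristic formula, so it is free.

The tower is eventually totally ramified, so the normalized valuation of the terms of a norm-compatible sequence is eventually constant. This gives a Galois-invariant map $\ord:W\to\bZ_p$ with kernel $U$, which is surjective by compactness. The induced surjection $W/\omega W\simeq\bZ_p\to\bZ_p$ is an isomorphism, so $U=\omega W$.

(b) Take the inverse limit of the exact sequences
\[
0\to q_E^{\bZ_p}\to L_n^\times\hat\otimes\bZ_p\to E(L_n)\hat\otimes\bZ_p\to0.
\]
The norm acts on the first term as the $p$-th power, so the limit of these terms is zero. A sequence $u\in W$ lies on the identity components precisely when $\ord(u)\in\ord_{L_n}(q_E)\bZ_p$ for all large $n$, that is, when $\ord(u)=0$.

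(c) By Lemma~\ref{lem:trans}, the rank one submodules $\ker(\lambda_v)$ and $q_E^{\bZ_p}$ of $\bQ_p^\times\hat\otimes\bZ_p$ meet trivially.

(d) The quotient $\bH/W$ embeds in $\varprojlim_n\rH^1(L_n,\bZ_p)$, whose torsion submodule is killed by $\omega$ by \eqref{eq:Jan}. Suppose that $x\in\bH$ and $\omega x\in W$. Since $\omega x$ has zero image in $\rH^1(\bQ_p,T)$, part (c) gives $\omega x\in\omega W$. As $\bH$ is torsion-free, $x\in W$. This proves the first assertion. Finally, $W$ is isotropic, because the Weil pairing vanishes on $\bZ_p(1)\subset T$. Its annihilator has rank one, so it equals $W$ by the first assertion.
\end{proof}

\subsection{Derived Heegner points}

Let $G_n$, for $n\leq\infty$, be the Galois group of the maximal extension of $K_n$ unramified outside $N$, and put $\bH=\varprojlim_n\rH^1(G_n,T)$. Since $E(K)[p]=0$, we have $E(K_\infty)[p]=0$. Thus $\bH$ is torsion-free by \eqref{eq:Jan}. Write
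\[
\loc:\bH\to\bH_\pp\oplus\bH_\pb,\qquad W=W_\pp\oplus W_\pb.
\]
At primes away from $p$, the local Kummer map onto $\rH^1(K_{n,w},T)$ is an isomorphism. Proposition~\ref{prop:local} therefore gives
\begin{equation}\label{eq:compact}
\Sp=\loc^{-1}(W),\qquad\Su=\loc^{-1}(\omega W),
\end{equation}
and shows that $\bH/\Sp$ is torsion-free.

Let $H_{p^m}$ be the ring class field of conductor $p^m$, and let $y_{p^m}\in E(H_{p^m})$ be a compatible family of Heegner points. By \cite[\S\S2.4--2.5]{BD96}, the points
\[
z_0=(1-\sigma)y_1,\qquad z_m=y_{p^m}\quad(m\geq1)
\]
are norm-compatible, where $\sigma\in\Gal(H_1/K)$ is the Frobenius element of one of the primes above $p$. The relation at $m=0$ holds because the Hecke correspondence at $p$ sends $y_1$ to the $p-1$ conjugates of $y_p$ over $H_1$ together with $\sigma y_1$. Taking traces to the fields $K_n$ defines $\bz\in\Sp$.

We use two known facts about this class. It is nonzero, by Cornut--Vatsal \cite[Thm.~1.10]{CV}. Moreover, complex conjugation sends it to $\pm g\bz$ for some $g\in\Gamma$ \cite[\S2]{BD96}.

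\begin{prop}\label{prop:derived}
There is a unique $\bz^\flat\in\Sp$ with $\bz=\omega\bz^\flat$. In particular, $\bz\in\Su$.
\end{prop}

\begin{proof}
The primes above $p$ split completely in $K_\delta$. Hence $K_\delta\subset H_1$, and $\sigma$ fixes $K_\delta$. It follows that the trace of $z_0$ to $K_\delta$ is zero. The kernel of $\bH\to\rH^1(G_\delta,T)$ is $\omega\bH$, so $\bz=\omega\bz^\flat$ for some $\bz^\flat\in\bH$. This class is unique because $\bH$ is torsion-free, and it lies in $\Sp$ because $\bH/\Sp$ is torsion-free. The last assertion follows from \eqref{eq:compact}.
\end{proof}

\subsection{Explicit reciprocity law}\label{subsec:ERL}

Let $R_0$ be the ring of Witt vectors of $\overline{\mathbf F}_p$, and put $\Lambda_{R_0}=R_0[\![\Gamma]\!]$. Let $\Lp\in\Lambda_{R_0}$ be the $p$-adic $L$-function of \cite{BDP}, in the multiplicative case treated in \cite{Cas18a}. We use the normalization in which $\Lp^2$ interpolates central $L$-values. (In \cite{Cas24} the symbol $L_\pp(f)$ stands for $\Lp$ in the reciprocity law and for $\Lp^2$ in the main conjecture.)

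\begin{thm}[Castella]\label{thm:ERL}
Suppose that $E[p]$ is irreducible and that the modular parametrization has Manin constant prime to $p$. Then the Coleman map is an isomorphism
\[
U_\pp\hat\otimes R_0\xrightarrow{\ \sim\ }\Lambda_{R_0}
\]
which sends $\loc_\pp(\bz)$ to $\Lp$, up to a unit.
\end{thm}

\begin{proof}
This is the first part of the proof of \cite[Thm.~2.2]{Cas24}. The Coleman map (2.9) of that paper is constructed at a single prime of $K_\infty$, with decomposition group $\Gamma_\pp$ generated by $\gamma_\pp$. It is an isomorphism onto $(\gamma_\pp-1)^{-1}R_0[\![\Gamma_\pp]\!]$, and it takes the units onto $R_0[\![\Gamma_\pp]\!]$; compare \cite[\S I.3]{dS}. The cited proof shows that the induced map over $\Lambda$ sends $\loc_\pp(\bz)$ to $\Lp$ up to a unit.
\end{proof}

\begin{rem}
One may take $\gamma_\pp=\gamma^{p^\delta}$, so the induced map takes $W_\pp\hat\otimes R_0$ onto $\omega^{-1}\Lambda_{R_0}$. In \cite[(2.10)]{Cas24} its target is written as $(\gamma-1)^{-1}\Lambda_{R_0}$, which is valid only for $\delta=0$.
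\end{rem}

\section{Iwasawa theory}

\subsection{Selmer groups and duality}

Let $Y$ be the Pontryagin dual of the group of classes in $\rH^1(G_\infty,A)$ that are locally trivial away from $p$. Poitou--Tate duality gives an exact sequence
\begin{equation}\label{eq:PT}
\bH\xrightarrow{\ \loc\ }\bH_\pp\oplus\bH_\pb\xrightarrow{\ \partial\ }Y.
\end{equation}
The module $Y$ is the quotient of the dual of $\rH^1(G_\infty,A)$ by the images of the torsion modules $\bH_v$ with $v\mid N$ and $v\nmid p$. Hence \eqref{eq:Jan} gives an isomorphism
\begin{equation}\label{eq:dual}
\bH^\iota\xrightarrow{\ \sim\ }\Hom_\Lambda(Y,\Lambda),\qquad x\mapsto[\,\cdot\,,x].
\end{equation}
By the definition of the pairings,
\begin{equation}\label{eq:compat}
[\partial a,x]=\langle a,\loc_v x\rangle_v\qquad(v\mid p,\ a\in\bH_v,\ x\in\bH).
\end{equation}

For $v\mid p$, put $X_v=Y/\partial\bH_v$. This is the dual of the Selmer group with the trivial condition above $v$ and no condition above the conjugate prime. Complex conjugation gives $X_\pb\simeq X_\pp^\iota$ and $X\simeq X^\iota$.

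\begin{lem}\label{lem:selmer}
We have $X=Y/\partial W$ and $\fX=Y/\partial(\omega W)$. Moreover $\Sp^\iota\simeq\Hom_\Lambda(X,\Lambda)$, so $\Sp$ is free and has the same rank as $X$ and $\fX$.
\end{lem}

\begin{proof}
The local Kummer conditions for $T$ and $A$ annihilate each other, so the description of $X$ follows from Proposition~\ref{prop:local}(b). Greenberg's condition is the inverse image of the unramified classes in $\rH^1(K_{\infty,w},\bQ_p/\bZ_p)$. By local class field theory, the annihilator of the unramified classes at each finite layer is the group of units. Thus the annihilator of Greenberg's condition above $v$ is $U_v=\omega W_v$.

By \eqref{eq:compat} and Proposition~\ref{prop:local}(d), the functional $[\,\cdot\,,x]$ kills $\partial W$ if and only if $\loc(x)\in W$. This gives the isomorphism. Finally, the $\Lambda$-dual of a finitely generated $\Lambda$-module is free.
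\end{proof}

Suppose for the moment that $\Sp$ has rank one. Choose generators $s$ of $\Sp$, $e$ of $W_\pp$ and $\bar e$ of $W_\pb$, and write
\begin{equation}\label{eq:c}
\loc(s)=c\,e+\bar c\,\bar e,\qquad c,\bar c\in\Lambda.
\end{equation}
Complex conjugation shows that $(\bar c)=(c^\iota)$. The element $\omega$ is a product of distinct cyclotomic polynomials in $\gamma$, each of which generates an $\iota$-stable prime ideal. Therefore
\[
d:=\gcd(\omega,c)=\gcd(\omega,\bar c).
\]

\begin{prop}\label{prop:Gr}
If $\Sp$ has rank one, then
\[
\ch(\fX_\tors)=(\omega d)\cdot\ch(X_\tors),\qquad\Su=(\omega/d)\,\Sp.
\]
\end{prop}

\begin{proof}
By \eqref{eq:PT} and \eqref{eq:compact}, the kernel of $\partial$ on $W$ is $\Lambda\loc(s)$. Lemma~\ref{lem:selmer} then gives an exact sequence
\[
0\to(\Lambda/\omega)^2/\Lambda(c,\bar c)\to\fX\to X\to0.
\]
The first term is torsion, so the sequence remains exact on torsion submodules. At a height one prime $P\mid\omega$, the first term has length two if $P\mid d$, and length one otherwise. This proves the first formula. For the second, $fs$ lies in $\Su$ if and only if $\omega$ divides both $fc$ and $f\bar c$, that is, if and only if $\omega/d$ divides $f$.
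\end{proof}

\subsection{Anticyclotomic main conjectures}

\begin{thm}[Castella]\label{thm:BDP}
Under hypotheses {\rm (i)--(iv)} of Theorem~\ref{thm:main}, the module $X_\pp$ is $\Lambda$-torsion, and $\ch(X_\pp)\Lambda_{R_0}=(\Lp^2)$.
\end{thm}

\begin{proof}
See \cite[Thm.~4.4]{Cas18b} and Theorem~1.1 of its erratum; the hypotheses are those listed in \cite[Thm.~3.1]{Cas24}.
\end{proof}

\begin{prop}\label{prop:BDP}
Suppose that $X_\pp$ is $\Lambda$-torsion. Then $\Sp$ has rank one, the element $c$ of \eqref{eq:c} is nonzero, and
\[
\ch(X_\pb)=(c^2)\cdot\ch(X_\tors).
\]
\end{prop}

\begin{proof}
Since $Y/\partial\bH_\pp$ is torsion, $Y$ has rank at most two. By \eqref{eq:dual} it has the same rank as $\bH$, which is at least two by the global Euler characteristic formula. So both ranks equal two. If $x\in\bH$ and $\loc_\pp(x)=0$, then $[\,\cdot\,,x]$ factors through the torsion module $X_\pp$, and hence $x=0$. Thus $\Sp$ embeds in $W_\pp$. As $\bz\neq0$, the module $\Sp$ has rank one and $c\neq0$.

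Fix a height one prime $P$, and let $R$ be the semilocalization of $\Lambda$ at $P$ and $P^\iota$. It is a principal ideal domain on which $\iota$ acts. For the rest of the proof, all modules are tensored with $R$.

Since $\bH/\Sp$ is torsion-free, $s$ extends to a basis $s,s'$ of $\bH$. By \eqref{eq:dual}, the map
\[
y\mapsto([y,s],[y,s'])
\]
identifies $Y/Y_\tors$ with $R^2$. Let $\tau$ generate the characteristic ideal of $Y_\tors$. By Proposition~\ref{prop:local}(d) and the perfectness of the local pairing, $\bH_\pb$ has a basis $\bar e,\bar f$ with $\langle\bar f,\bar e\rangle_\pb=1$. Formula \eqref{eq:compat} shows that, for some $a,b\in R$,
\[
\partial\bar e\mapsto(0,a),\qquad\partial\bar f\mapsto(\bar c^{\,\iota},b).
\]
The module $X_\pb$ is torsion, so these two vectors are independent. Consequently $a\neq0$ and
\begin{equation}\label{eq:first}
\operatorname{char}(X_\pb)=(\tau a\,\bar c^{\,\iota})=(\tau ac).
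\end{equation}

On the other hand, the torsion submodule of $Y/R\,\partial\bar e$ is an extension of $R/a$ by $Y_\tors$. The kernel of the surjection $Y/R\,\partial\bar e\to X$ is
\[
W/(R\bar e+R\loc(s))\simeq R/c.
\]
Hence $(\tau a)=(c)\cdot\operatorname{char}(X_\tors)$. Substituting this in \eqref{eq:first} proves the formula at $P$.
\end{proof}

\subsection{Control at the exceptional characters}

\begin{prop}\label{prop:control}
Let $\chi$ be an exceptional character with $\ord_{s=1}L(E/K,\chi,s)=1$, and let $P\mid\omega$ be the kernel of $\chi$ on $\Lambda$. Then $\Sp$ has rank one, and $P$ divides neither $c$ nor $\ch(X_\tors)$.
\end{prop}

\begin{proof}
Let $S$ be the $P$-component of $\Sel(K_\delta,V)$. It is a vector space over the field $F=(\Lambda/P)[1/p]$. The Gross--Zagier formula \cite{GZ,CST} shows that the $\chi$-component of the Heegner point is nonzero. Kolyvagin's theorem for ring class characters \cite{Nek} then shows that $S$ is one-dimensional over $F$ and is contained in $E(K_\delta)\otimes\bQ_p$.

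Since $E(K_\infty)[p]=0$, restriction identifies $\rH^1(G_\delta,A)$ with $\rH^1(G_\infty,A)[\omega]$. So $X/\omega X$ is the quotient of the dual of $\rH^1(G_\delta,A)$ by the images of $W$ and of the $\bH_v$ with $v\mid N$, $v\nmid p$. The latter images are finite, because the groups $\rH^1(K_{\delta,w},T)$ are finite for $w\nmid p$. By Proposition~\ref{prop:local}(c), it follows that $(X/\omega X)[1/p]$ is dual to $\Sel(K_\delta,V)$.

Thus $X\otimes_\Lambda F$ is one-dimensional, and $X_P$ is a cyclic $\Lambda_P$-module. It has positive rank, by Lemma~\ref{lem:selmer} and the nonvanishing of $\bz$. Hence $X_P$ is free of rank one. This shows that $\Sp$ has rank one and that $P\nmid\ch(X_\tors)$.

As $\bH/\Sp$ is torsion-free, $\Sp/\omega\Sp$ embeds in $\Sel(K_\delta,T)$. The $P$-component of the image of $s$ therefore spans $S$. If $P$ divided $c$, localization above $\pp$ would vanish on $S$. But the idempotent defining the $P$-component lies in $\bQ[\Gal(K_\delta/K)]$, so $S$ contains a point of $E(K_\delta)$ of infinite order. Such a point has infinite order in every completion. Hence $P\nmid c$.
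\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:derived}. Now assume (i)--(iv). By Theorem~\ref{thm:BDP} and Proposition~\ref{prop:BDP}, the module $\Sp$ has rank one and $c\neq0$. The other three ranks are one by Lemma~\ref{lem:selmer} and Proposition~\ref{prop:Gr}.

Write $\bz^\flat=\xi s$ with $\xi\in\Lambda$. Complex conjugation preserves $\Lambda s$ and $\Lambda\bz$, and $(\omega^\iota)=(\omega)$. Hence $(\xi^\iota)=(\xi)$. The element $\omega e$ generates $U_\pp$, and $\loc_\pp(\bz)=\xi c\cdot\omega e$. Theorem~\ref{thm:ERL} therefore gives
\[
(\Lp)=(\xi c)\Lambda_{R_0}.
\]
Multiply each of the formulas in Proposition~\ref{prop:BDP} and Theorem~\ref{thm:BDP} by its image under $\iota$; this removes any dependence on the conventions for the action of $\Gamma$. We obtain the following equalities of ideals in $\Lambda_{R_0}$:
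\[
(cc^\iota)^2\ch(X_\tors)^2=\ch(X_\pb)\ch(X_\pp)=(\Lp\Lp^\iota)^2=(cc^\iota)^2(\xi)^4.
\]
By faithful flatness and unique factorization, $\ch(X_\tors)=(\xi^2)$. This is \eqref{eq:X}.

Proposition~\ref{prop:Gr} now gives $\ch(\fX_\tors)=(\omega\xi)(d\xi)$. Since
\[
\bz=\omega\xi\cdot s=d\xi\cdot(\omega/d)s,
\]
the two factors are the characteristic ideals of $\Sp/\Lambda\bz$ and $\Su/\Lambda\bz$. This is \eqref{eq:fX}.
\end{proof}

\begin{rem}
Under (i)--(iv), the proof shows that \eqref{eq:conj} holds if and only if $\omega\mid c$. By Proposition~\ref{prop:local}(c), this says that the image of $\Sp$ in $\Sel(K_\delta,T)$ is locally trivial at all primes above $p$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $P$ be the kernel of $\chi$. By Proposition~\ref{prop:control}, the module $\Sp$ has rank one, and $P$ divides neither $d$ nor $\ch(X_\tors)$. Since $P$ divides $\omega$ exactly once, the result follows from Lemma~\ref{lem:selmer} and Proposition~\ref{prop:Gr}.
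\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Let $n\geq\delta$, and decompose $\Sel(K_n,V)$ as the sum of $\Sel(K_\delta,V)$ and a complement on which $\omega$ is invertible. The first summand is spanned by points, as in the proof of Proposition~\ref{prop:control}. The component of $\bz^\flat$ in the second summand is $\omega^{-1}$ times that of a Heegner point. Hence the image of $\bz^\flat$ lies in $E(K_n)\otimes\bQ_p$. The quotient $\Sel(K_n,T)/(E(K_n)\otimes\bZ_p)$ is the Tate module of the Tate--Shafarevich group, which is torsion-free. So this image lies in $E(K_n)\otimes\bZ_p$.

For the second assertion, choose the parametrization as in Theorem~\ref{thm:main}, and write $\bz^\flat=\xi s$ as above. Proposition~\ref{prop:control} and \eqref{eq:X} show that $\xi c$ is coprime to $\omega$. For large $n$, the valuation map gives a surjection $W_\pp/\omega W_\pp\to\Phi_n$, and $\loc_\pp(\bz^\flat)=\xi c\,e$. The cokernel in question is therefore a quotient of the finite group $\Lambda/(\omega,\xi c)$.
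\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Since $\delta$ is finite for each field, it is enough to construct one field for every $k$. Put $M=p^k$. For integers $x,y,z$, let
\[
a_1=px^M,\qquad a_2=y^M,\qquad a_3=z^M,\qquad\Delta=(a_1+a_3-a_2)^2-4a_1a_3.
\]
We shall take $K=\bQ(\sqrt\Delta)=\bQ(\theta)$, where $\theta$ and $1-\theta$ are roots of
\begin{equation}\label{eq:polys}
a_3t^2-(a_1+a_3-a_2)t+a_1\qquad\textrm{and}\qquad a_3t^2-(a_2+a_3-a_1)t+a_2,
\end{equation}
respectively. Call a prime $r$ \emph{good} if it divides none of
\[
\gcd(a_1,a_2-a_3),\qquad\gcd(a_2,a_3-a_1),\qquad\gcd(a_3,a_1-a_2).
\]
Suppose that $r$ is good. If $r\nmid a_1a_3$, then $\theta$ is a unit above $r$. If $r\mid a_1a_3$, then the middle coefficient of the first polynomial in \eqref{eq:polys} is prime to $r$. Its Newton polygon shows that its roots lie in $\bQ_r$, with valuations $\ord_r(a_1)$ and $-\ord_r(a_3)$. The same holds for $1-\theta$, with $a_2$ in place of $a_1$.

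We choose $(x,y,z)$ so that:
\begin{itemize}
\item[(a)] $\Delta<0$;
\item[(b)] $p\nmid xyz(y-z)$;
\item[(c)] every prime $r\mid2N$ other than $p$ and $q$ divides $y$ and $z$, but not $x$;
\item[(d)] $\ord_q(\Delta)$ is odd;
\item[(e)] every prime $r\nmid2Nq$ is good.
\end{itemize}
Condition (a) holds on an open cone around the ray $a_1=a_2=a_3>0$. Conditions (b) and (c) are congruences. Condition (d) is $q$-adically open, and it can be satisfied as follows. Take a uniformizer $\mu$ of a ramified quadratic extension of $\bQ_q$, and put $\theta_0=p^{(M+1)/2}\mu^M$. This element generates the extension, because $M$ is odd. Its norm is $p\,(p\,{\rm N}\mu)^M$. The norm of $1-\theta_0$ lies in $1+q\bZ_q$, so it equals $y_0^M$ for some $y_0\in\bZ_q$. Then $(p\,{\rm N}\mu,y_0,1)$ satisfies (d).

For each $r\nmid2Nq$, condition (e) allows the class of $(1,1,1)$ modulo $r$, and it excludes only the points of a fixed closed subscheme of codimension two. Ekedahl's sieve \cite{Eke} says that such conditions, imposed at all primes, hold with density equal to the product of the local densities. That product is positive, so a triple satisfying (a)--(e) exists.

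The field $K$ is then imaginary quadratic and ramified at $q$. By (b) and (c), all other primes dividing $2N$ are good and divide $a_1a_3$, so they split. After interchanging $\theta$ and $\overline\theta$ if necessary, the valuations found above give
\[
(\theta)=\pp\,\mathfrak a^M\mathfrak q^i,\qquad(1-\theta)=\mathfrak b^M\mathfrak q^j,\qquad\ord_\pp(\theta)=1.
\]
Here $\mathfrak a$ and $\mathfrak b$ are fractional ideals, and $\mathfrak q$ is the prime above $q$.

We now apply the homomorphism $\ell$ of \S\ref{subsec:setting}, which takes values in $G$ and vanishes on $\mathfrak q$. The norm of $1-\theta$ is $(y/z)^M$, so
\[
M\ell(\mathfrak b)=2\log_p(1-\theta)-M\log_p(y/z)\in p\bZ_p^\times.
\]
Thus $p\bZ_p\subset MG$. It follows that
\[
\ell(\pp)=\log_p(\theta/\overline\theta)-M\ell(\mathfrak a)\in p\bZ_p+MG=MG.
\]
By \eqref{eq:dec} we have $p^\delta G\subset p^kG$, and so $\delta\geq k$.
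\end{proof}

\end{document}
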